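# A short proof that connected vertex-transitive graphs of order 10p are Hamiltonian

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Theorem 1** (Chen, Li and Yu [CLY]). *Let $p$ be a prime. Every connected vertex-transitive graph $X$ of order $10p$ has a Hamilton cycle, except the truncation of the Petersen graph.*

### Previous results

Two cases were known before [CLY].

* **(K1)** The case $p\le5$ is covered by the theorems on orders $4p$ [KM], $6p$ [DZ] and $2p^2$ [Ma].
* **(K2)** If $p\ge7$ and every transitive subgroup of $\operatorname{Aut}X$ is quasiprimitive, then $X$ is Hamiltonian ([KMZ, Proposition 4.1], [DLY, Theorem 1.1], [DTY, Theorem 1.1]).

The work of [CLY] is the proof of the remaining case.

**Theorem 2.** *Let $p\ge7$ be prime and let $X$ be a connected graph of order $10p$. If some transitive group of automorphisms of $X$ has a nontrivial intransitive normal subgroup, then $X$ is Hamiltonian.*

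Their proof treats six orbit lengths separately. It runs through the minimal transitive groups of degree 10, makes long calculations in $\mathrm{SL}_d(q)$, and appeals several times to Magma. I know of no other proof: the later papers [Zh, YZ] on order $2pq$ quote the $10p$ theorem and assume $p>q>5$.

### What is new

This paper gives a short proof of Theorem 2 that can be checked by hand. It rests on three observations.

1. Graphs with a suitable semiregular automorphism of order $5p$ can be treated all at once, by counting pentagons.
2. If a normal subgroup has five orbits, the quotient by its Sylow $p$-subgroup is automatically a circulant, whatever the group is.
3. These two facts leave only simple groups of degree $5p$. For those, counting common neighbours replaces the matrix calculations.

The proof needs no Magma computation, no list of minimal transitive groups of degree 10, no classification in degree $2p$ and no Schur multipliers. It also avoids the theorem on Cayley graphs of order $10p$ and the result of [DZ] on $\mathrm{SL}_2(2^{2^s})$, which rests on Weil's bound.

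No result of [CLY] is used. As in [CLY], the earlier results (K1), (K2) and (H1) below are quoted, and I do not claim to simplify them.

### Quoted tools

* **(H1)** [DKM] A connected vertex-transitive graph whose order is a product of two primes is Hamiltonian or is the Petersen graph.
* **(H2)** [A1] For odd $n$, the generalized Petersen graph $GP(n,k)$ is Hamiltonian, except possibly when $k\equiv\pm2$ or $2k\equiv\pm1\pmod n$.
* **(H3)** [CQ] In a connected circulant of order at least 3, every edge lies on a Hamilton cycle. If the order is odd and the valency exceeds 2, the circulant is Hamilton-connected.
* **(H4)** A graph of order $n\ge3$ and minimum degree $\delta$ is Hamiltonian if $\delta\ge n/2$ (Dirac), and Hamilton-connected if $\delta>n/2$ (Ore).
* **(H5)** [Ja] A 2-connected regular graph of order $n$ and valency at least $n/3$ is Hamiltonian. (Connected vertex-transitive graphs of order at least 3 are 2-connected.)
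* **(H6)** (A case of [MM].) A bipartite graph on $5+5$ vertices is Hamiltonian if it has minimum degree at least 2 and at most one vertex of degree 2 on each side.

The group classifications we need are stated in Section 5. We freely use the Frattini argument and the following consequence of Sylow's theorem. If the degree of a transitive action is divisible by a prime $\ell$ and is less than $\ell^2$, then all orbits of a Sylow $\ell$-subgroup have length $\ell$.

## 2. Lifting

In this section $X$ is any graph and $N\le\operatorname{Aut}X$ has orbits of equal length. The quotient $X/N$ is the simple graph on the orbits, in which two orbits are adjacent if some edge of $X$ joins them.

Let $m(A,B)=m(B,A)$ be the number of neighbours in the orbit $B$ of a vertex in the orbit $A$. An edge $AB$ of $X/N$ is *multiple* if $m(A,B)\ge2$, and *full* if $m(A,B)=|B|$. Adjacent orbits are joined by a regular bipartite graph, and hence by a perfect matching.

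The first lemma collects standard lifting arguments (compare [MP, A2, CLY]).

**Lemma 3.**

**(a)** *Suppose $N$ induces a simple group on each orbit. Then an edge of $X/N$ between orbits with different kernels is full. If $N$ is not simple, and $X/N$ is Hamiltonian or is $K_2$, then $X$ is Hamiltonian.*

**(b)** *Suppose $N$ is an $\ell$-group with orbits of prime length $\ell$. If a Hamilton cycle of $X/N$ contains a multiple edge, then $X$ is Hamiltonian.*

**(c)** *Suppose $N=\langle\rho\rangle$ has prime order $\ell$ and $X/N$ is Hamiltonian. If each orbit $A$ contains an edge $\{v,v\rho^{a_A}\}$, and $\sum_Aa_A\equiv0\pmod\ell$, then $X$ is Hamiltonian.*

*Proof.* (a) Distinct kernels $K_A,K_B$ are maximal normal subgroups, so $N=K_AK_B$. Thus $K_A$ is transitive on $B$, and the edge $AB$ is full.

If $N$ is not simple, the kernels are not all equal, so a Hamilton cycle of $X/N$ contains a full edge. Perfect matchings over its other edges form disjoint paths covering $X$, and the full edge links these into one cycle. If $X/N=K_2$, its one edge is full and the conclusion is immediate.

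(b) By (a), we may assume that $N=\langle\rho\rangle$ has order $\ell$. Identify each orbit with $\mathbb Z_\ell$ so that $\rho$ adds 1. An arc from $(A,x)$ to $(B,x+c)$ has *voltage* $c$. Choose an orbit of arcs over each step of the Hamilton cycle. If the total voltage is nonzero, these arcs form a Hamilton cycle of $X$. A multiple edge offers two different totals.

(c) We may assume that the total voltage is zero. Follow the lifted cycle, but on entering $A$ visit all its vertices, in steps of $-a_A$, before leaving. This adds $a_A$ to the coordinate, so the walk closes up. ∎

**Lemma 4.** *Suppose the orbits have length $p\ge3$, the quotient $X/N$ is the Petersen graph, and its full edges include a perfect matching or a 2-factor. Then $X$ is Hamiltonian.*

*Proof.* All perfect matchings of the Petersen graph are equivalent under its automorphisms. So we can label it with spokes $A_iB_i$ and rim edges $A_iA_{i+1}$, $B_iB_{i+2}$ ($i\in\mathbb Z_5$), in such a way that all spokes or all rim edges are full.

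The walks $A_iB_iB_{i+2}A_{i+2}A_{i+3}$, for $i=0,3,1,4,2$, form a closed walk of length 20. It alternates between spokes and rim edges, and visits each orbit twice. Greedily choose disjoint edges of $X$ over the ten steps of the kind not assumed full. The full edges join them into a 20-cycle.

The five full spokes, or the two full pentagons, partition the orbits. Splice into the 20-cycle $p-2$ extra laps around each of them, using all the remaining vertices. ∎

## 3. Two general configurations

From now on $p\ge7$, and $X$ is a connected vertex-transitive graph of order $10p$.

**Proposition 5.** *Let $Z\le\operatorname{Aut}X$ be semiregular and cyclic of order $5p$. Suppose $Z$ has a subgroup $K$ of prime order whose orbits all induce subgraphs of the same valency. Then $X$ is Hamiltonian.*

*Proof.* Write $Z$ additively. Label its two orbits $U=\{u_x\}$ and $W=\{w_x\}$, for $x\in Z$, so that the edges are
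$$u_xu_{x+r}\ (r\in R),\qquad w_xw_{x+l}\ (l\in L),\qquad u_xw_{x+s}\ (s\in S),$$
where $R=-R$, $L=-L$ and $0\in S$. Call the edges of the last kind *spokes*. We have $|R|=|L|$ and $|R\cap K|=|L\cap K|$.

Two remarks apply to any graph of this form with $|R|=|L|$, over any cyclic group of odd order.

(i) *If $R$ and $L$ each generate the group and $|R|>2$, the graph is Hamiltonian.* Indeed, by (H3), two spokes can be joined by Hamilton paths of the two halves.

(ii) *If $R\cup L$ contains a generator and the graph is not Hamiltonian, then, after possibly exchanging the halves, $R=\{\pm r\}$ and $L=\{\pm2r\}$ for a generator $r$.* Indeed, there is a spanning generalized Petersen graph, so by (H2) we may assume $r\in R$ and $2r\in L$. Now apply (i).

Suppose $X$ is not Hamiltonian, and put $H=\langle S\rangle$. No difference of two elements of $S$ generates $Z$, since the corresponding spokes would form a Hamilton cycle. So $S$ contains no generator, and does not contain elements of both orders 5 and $p$. Hence $H\ne Z$, and $R\neq\emptyset$ by connectivity.

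We claim that we may assume
$$R=\{\pm r\},\qquad L=\{\pm2r\},\qquad r\notin H.$$
If $R\cup L$ contains a generator, this is (ii). Otherwise $R\cup L$ lies in the union of the two subgroups of prime order, and $R$ and $L$ have equally many elements in each. By (i), $R\cup L$ lies in just one of them, say $B$. Connectivity gives $Z=B\oplus H$. Now $X/H$ has the above form over $B$, with the same $R$ and $L$, and all its spokes are multiple. It is not Hamiltonian, by Lemma 3(b), so (ii) proves the claim.

*Suppose $5r=0$.* Then $|H|=p$, so the spokes contain a Hamilton cycle of $X/\langle r\rangle$. Choose $p$ signs with sum 5. Apply Lemma 3(c), using these signs for steps $\pm r$ on the $p$ orbits in $U$, and again for steps $\pm2r$ on the $p$ orbits in $W$. This gives a Hamilton cycle of $X$, a contradiction.

*Suppose $5r\ne0$.* We count the pentagons of $X$. None lies within one half. None has four spokes, because $r,2r\notin H$. So each has two spokes, $i$ edges in $U$ and $3-i$ edges in $W$, where
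$$(i\pm2(3-i))\,r\in H.$$
The order of $r$ modulo $H$ is $5$, $p$ or $5p$. Hence either $i=2$ and the coefficient is 0, or $i=1$ and the coefficient is 5. The pentagons are therefore
$$u_x\,u_{x+r}\,u_{x+2r}\,w_{x+2r+s}\,w_{x+s}\qquad(s\in S),$$
$$u_x\,u_{x+r}\,w_{x+r+s}\,w_{x+3r+s}\,w_{x+5r+s}\qquad(s,\ s+5r\in S).$$
The first kind has three vertices in $U$, and the second has three in $W$. All vertices lie on equally many pentagons, so the two kinds are equally numerous. Thus $S+5r=S$.

Since $5r$ has order $p$, it follows that $S=H$ has order $p$. Then $X/H$ is the Petersen graph with full spokes, and Lemma 4 gives a contradiction. ∎

**Proposition 6.** *If a transitive group $G\le\operatorname{Aut}X$ has a normal subgroup $N$ with five orbits, then $X$ is Hamiltonian.*

*Proof.* A Sylow $p$-subgroup $P$ of $N$ splits each $N$-orbit into two orbits of length $p$. By the Frattini argument, some 5-element $\tau\in N_G(P)$ permutes the five $N$-orbits cyclically. As $\tau^5$ has odd order, it fixes every $P$-orbit. Label the $P$-orbits by $\mathbb Z_{10}$, so that $\tau$ adds 2 and the $N$-orbits are the pairs $\{i,i+5\}$.

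Between two $N$-orbits, or within one, the $2\times2$ matrix of the numbers $m(i,j)$ has constant row and column sums. So adding 5 also preserves $m$. Hence $m(i,j)$ depends only on $j-i$, and $Y=X/P$ is a connected circulant.

Suppose $X$ is not Hamiltonian. By (H3) and Lemma 3, $P=\langle\rho\rangle$ has order $p$ and $Y$ has no multiple edge. Also $m(i,i)\le2$. Otherwise every orbit would be Hamilton-connected, and disjoint edges over a Hamilton cycle of $Y$ would extend to a Hamilton cycle of $X$.

On each orbit, $\tau^5$ acts as an affine map of $\mathbb Z_p$ of order prime to $p$, so it fixes a vertex. Whenever it fixes a vertex it fixes all its neighbours, because at most two of them lie in any orbit. Thus $\tau^5=1$.

Write $\rho^\tau=\rho^\omega$. If $\omega=1$, Proposition 5 applies to $\langle\rho,\tau\rangle$. So $\omega$ has order 5 in $\mathbb F_p^*$, and $1+\omega+\dots+\omega^4=0$. If the orbits contain edges, then the orbits $i,i+2,\dots,i+8$ have steps $a,a\omega,\dots,a\omega^4$, and Lemma 3(c) applies.

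So the orbits contain no edges, each arc of $Y$ has a single voltage, and every Hamilton cycle of $Y$ has voltage zero. We choose coordinates in which all voltages vanish, contradicting the connectivity of $X$.

Let $D$ be the connection set of $Y$. After applying an automorphism of $\mathbb Z_{10}$ and replacing $\tau$ by a power, either $2\in D$, or $1\in D$ and all elements of $D$ are odd. Put $g=2$ or $g=1$ accordingly.

The edges $\{i,i+g\}$ form two pentagons or one decagon. Each of these cycles is rotated by $\tau$, which multiplies its voltage by $\omega$, so its voltage is zero. It therefore lifts to $p$ disjoint cycles. Since $\tau$ permutes the lifts by an affine map with multiplier $\omega\neq1$, it fixes one of them. Put the origin of each orbit on the fixed lift.

Now the edges $\{i,i+g\}$ have voltage zero, and adding 2 to both ends of any arc multiplies its voltage by $\omega$. For $h\in D$, let $c$ be the voltage of the arc from 0 to $h$. Each row below forces $c=0$. In the second row, $e$ is an odd element of $D$, whose edges have voltage zero by the first row.

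| $g$ | $h$ | Hamilton cycle of $Y$ | Voltage |
|---|---|---|---|
| 2 | odd | $0,8,6,4,2,h+2,h+4,h+6,h+8,h$ | $c(\omega-1)$ |
| 2 | 4 | $0,4,6,8,2,e+2,e+4,e+6,e+8,e$ | $c(1+\omega^4)$ |
| 1 | 5 | $0,1,2,3,4,9,8,7,6,5$ | $c(\omega^2-1)$ |
| 1 | 3 | $0,3,4,7,8,9,6,5,2,1$ | $c(1-\omega)(1+\omega^2)$ |

Adding 1 to the second cycle handles the arc from 1 to 5, and negating the fourth handles $h=-3$. This covers every $\langle\tau\rangle$-orbit of edges. ∎

## 4. Reduction to simple groups

For the rest of the paper, suppose that $X$ is a counterexample to Theorem 2.

**Lemma 7.** *No normal subgroup of a transitive group $G\le\operatorname{Aut}X$ has orbits of length $5$ or $p$.*

*Proof.* Let $\{a,b\}=\{5,p\}$, and suppose $N\trianglelefteq G$ has orbits of length $b$. A Sylow $b$-subgroup $K$ of $N$ has the same orbits. Its normalizer is transitive by the Frattini argument, so we may assume $K\trianglelefteq G$.

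Suppose $|K|>b$. By (H1) and Lemma 3(a), $X/K$ is the Petersen graph and has a full edge. The full edges form a $G$-invariant, and hence regular, spanning subgraph. This contradicts Lemma 4.

So $|K|=b$. Put $C=C_G(K)$. Then $G/C$ is cyclic of order dividing $b-1$. If $a$ divides the number of $C$-orbits, then $a\mid b-1$, so $a=5$. The subgroup of index 5 containing $C$ then has five orbits, contrary to Proposition 6.

Thus $a$ divides the length of the $C$-orbits. A Sylow $a$-subgroup of $C$ therefore has two orbits of length $a$ on the vertices of $X/K$. No group is a union of two proper subgroups, so one of its elements $\tau$ acts nontrivially on both. On each $K$-orbit, $\tau^a$ commutes with the regular group $K$. Its order therefore divides $b$, so $\tau^a=1$. Proposition 5 now applies to $K\times\langle\tau\rangle$, a contradiction. ∎

The next lemma is a small case of [DMMN, Theorem 2.10].

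**Lemma 8.** *Let a direct product $T_1\times\dots\times T_j$ of isomorphic simple groups act faithfully and transitively, with degree a product of two distinct primes. Then $j=1$ and $T_1$ is nonabelian.*

*Proof.* The degree is not a prime power, so the factors are nonabelian. If $T_1$ is intransitive, it has $\ell'$ orbits of length $\ell$, for distinct primes $\ell,\ell'$, and some $T_i$ permutes these orbits transitively. Then both $\ell$ and $\ell'$ are the largest prime divisor of $|T_1|$, which is absurd. So $T_1$ is transitive. Its centralizer is then semiregular, so has order dividing the degree, and contains no nonabelian simple group. ∎

**Proposition 9.** *There is a nonabelian simple group $T\le\operatorname{Aut}X$ for which one of the following holds.*

**(I)** *$T$ has two orbits and is normal in a transitive group $G\le\operatorname{Aut}X$.*

**(II)** *$T$ is transitive and commutes with a fixed-point-free involution $z\in\operatorname{Aut}X$.*

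*Proof.* Let $M$ be an intransitive minimal normal subgroup of a transitive group $G$. By Proposition 6 and Lemma 7, its orbits have length 2, 10 or $5p$. It induces a simple group on each orbit, by Lemma 8 when the length is composite. The graph $X/M$ is Hamiltonian or is $K_2$, so $M$ is simple by Lemma 3(a). Length $5p$ gives (I).

Suppose the length is 10. Then $M$ is a simple group of degree 10, that is, $A_5$, $A_6$ or $A_{10}$. In each case $\operatorname{Out}M$ is a 2-group, and hence so is $G/MC_G(M)$. Therefore $C_G(M)$ contains a $p$-element $g$ that permutes the $p$ orbits of $M$ cyclically. The normal subgroup $\langle g\rangle$ of the transitive group $M\times\langle g\rangle$ contradicts Lemma 7.

Suppose the length is 2. Then $M=\langle z\rangle$ is central. As a product of $5p$ transpositions, $z$ is odd. Choose a minimal normal subgroup $T$ of $G$ consisting of even permutations. If $T$ is intransitive, the preceding analysis applied to $T$ gives (I). If $T$ is transitive, it acts faithfully on the $5p$ orbits of $z$, since the kernel is a 2-group normal in $G$. Lemma 8 then gives (II). ∎

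## 5. Simple groups of degree 5p

In both cases $T$ has a transitive action of degree $5p$. Such an action has one of three types.

**Type (a).** Either $T$ is 2-transitive, or $T=\mathrm{SL}_d(q)$ has $p=(q^d-1)/(q-1)$ blocks of size 5, permuted as the projective points.

**Type (b).** $T$ is $\mathrm{PSL}_2(11)$, $M_{11}$ or $A_{11}$ of degree 55, or $\mathrm{PSL}_5(2)$ of degree 155. The normalizer of a Sylow $p$-subgroup is transitive, since it contains a regular subgroup $\mathbb Z_p\rtimes\mathbb Z_5$.

**Type (c).** $T$ is one of the following primitive groups (see [At]).

| $T$ | Degree | Subdegrees | Inequivalent actions |
|---|---|---|---|
| $A_7$ | 35 | 1, 4, 12, 18 | one |
| $A_8$ | 35 | 1, 16, 18 | one |
| $\mathrm{PSL}_2(25)$ | 65 | 1, 10, 24, 30 | two |
| $\mathrm{Sp}_4(4)$ | 85 | 1, 20, 64 | two |

For primitive actions, this is the classification of Liebeck and Saxl [LS], tabulated in [Zh, Table 1].

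An imprimitive $T$ cannot act on five blocks, since $p$ divides $|T|$, so it acts faithfully on $p$ blocks. The nonabelian simple groups of prime degree are $A_p$, $M_{11}$, $M_{23}$, $\mathrm{PSL}_2(11)$ and $\mathrm{PSL}_d(q)=\mathrm{SL}_d(q)$ [Gu]. In the first three, a point stabilizer has no subgroup of index 5.

### Suborbits in type (a)

Define the *cells* to be the blocks of size 5, or the single points if $T$ is 2-transitive. The following facts are essentially known (compare [PWX]).

*Unless $T=\mathrm{SL}_2(q)$ acts imprimitively, $T$ is transitive on ordered pairs of points in different cells.*

To see this, let $d\ge3$. The stabilizer of the cell $\langle e_1\rangle$ is $\mathbb F_q^{d-1}\rtimes\mathrm{GL}_{d-1}(q)$. Its minimal normal subgroup $\mathbb F_q^{d-1}$ acts trivially on the cell, since otherwise it would be regular of order 5. The subgroup $\mathrm{SL}_{d-1}(q)$ then acts trivially or transitively.

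* If it acts trivially, the matrices $\operatorname{diag}(a,b,(ab)^{-1},1,\dots,1)$ are transitive on the product of the cells $\langle e_1\rangle$ and $\langle e_2\rangle$.
* Otherwise it has a subgroup of index 5, so $d=3$ and $q\in\{4,5\}$. As $p$ is prime, $q=5$. Each of the transvections $e_3\mapsto e_3+e_1$ and $e_3\mapsto e_3+e_2$ fixes one of those two cells pointwise and cycles the other.

In the imprimitive case with $d=2$, the number $q=p-1\ge16$ is a power of 2. The point stabilizer is $\mathbb F_q\rtimes\mathbb Z_{(q-1)/5}$, so the points are the nonzero vectors of $\mathbb F_q^2$ modulo fifth powers of scalars. The orbitals between different cells are the relations $\det(u,w)\in c\,(\mathbb F_q^*)^5$. Each has valency $q$, and in each of them any two points in different cells have exactly $(q-1)/5$ common neighbours.

### A model for $\mathrm{PSL}_2(25)$

Let $V=\mathbb F_5^4$ carry a nondegenerate symmetric form of minus type. Then $T\cong\Omega(V)$ and $\mathrm{SO}(V)=T\times\langle-1\rangle$. The two actions of degree 65 are on the pairs $\pm v$ with $(v,v)=1$, and on those with $(v,v)=2$. Multiplying the form by 2 exchanges them.

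Fix $u$ with $(u,u)=1$, and put $E_a=\{x\in u^\perp\setminus\{0\}:(x,x)=a\}$.

* $E_1$ is the affine part of an elliptic quadric. It has 20 points, at most 6 on any affine plane.
* $E_{\pm2}$ is the affine part of a hyperbolic quadric. It has 30 points, at most 10 on any affine plane.
* $E_0$ consists of the 24 nonzero points on six lines through the origin.

The vectors $w\notin\langle u\rangle$ with $(w,w)=b$ and $(u,w)=c$ are the vectors $cu+x$ with $x\in E_{b-c^2}$. For $u'\notin\langle u\rangle$, prescribing $(u',w)$ confines $x$ to an affine plane.

### Counting common neighbours

**Lemma 10.** *Let $P\le\operatorname{Aut}X$ have orbits of length $p$, and let $\Gamma$ be a $P$-invariant set of arcs. Let $v$ have $k$ out-neighbours in $\Gamma$, of which $m_j$ lie in the $j$th orbit. Suppose $v$ shares at most $\mu$ out-neighbours with each other vertex of its own orbit. Then*
$$\sum_jm_j^2\le k+(p-1)\mu .$$
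*In particular, at least $k^2/(k+(p-1)\mu)$ of the $m_j$ are nonzero.*

*Proof.* Each vertex of the $j$th orbit has $m_j$ in-neighbours in $v^P$. So $\sum m_j^2$ counts the pairs $(v',w)$ in which $v'\in v^P$ and $w$ is a common out-neighbour of $v$ and $v'$. The last assertion is the Cauchy–Schwarz inequality. ∎

## 6. Case (I)

Let $U,W$ be the orbits of $T$, let $P$ be a Sylow $p$-subgroup of $T$, and put $Y=X/P$. By the Frattini argument, some $\sigma\in N_G(P)$ exchanges $U$ and $W$. So the two actions of $T$ have the same type, and $\sigma$ exchanges the two five-vertex halves of $Y$.

We first show:

**(∗)** *It is impossible that each vertex of $U$ has at least four neighbours in $W$, lying in at least three $P$-orbits, and that some edge between the halves of $Y$ is multiple.*

Otherwise the bipartite graph between the halves of $Y$ has minimum degree at least 3. If it has a vertex of degree 3, choose that vertex; it lies on a multiple edge. If not, choose an end of any multiple edge. Delete all edges at the chosen vertex except a multiple edge and one other. By (H6), what remains has a Hamilton cycle. This cycle uses the multiple edge, so Lemma 3(b) gives a contradiction.

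### Type (a)

Let $T_{[v]}$ be the stabilizer of the cell of $v$. It is the only maximal subgroup of $T$ containing $T_v$, because nontrivial blocks have size 5 and the suborbits outside the cell have length greater than 4.

Since $T$ is simple, the groups $T_{[v]}$ are not all equal. By connectivity, there is an edge $vw$ with $T_{[v]}\ne T_{[w]}$. We may assume $v\in U$. Let $\Gamma$ be the $T$-orbit of the arc $(v,w)$, and let $k$ be its out-valency.

By Section 5, any two vertices of $U$ in different cells have the same number $\mu$ of common out-neighbours. We have $\mu\ge1$, because $T_w$ moves the cell of $v$. If $t$ vertices of $U$ lie outside that cell, counting paths of length two gives
$$t\mu\le k(k-1).$$
Here $t\ge5(p-1)$. Also $t\ge34$, since the cells are single points when $p=7$. Hence $k\ge7$, and
$$k+(p-1)\mu\le\frac{k(k+4)}5<\frac{k^2}3 .$$
By Lemma 10, the out-neighbours of each vertex of $U$ meet at least four $P$-orbits, and fewer than $k/\sqrt3$ lie in any one. If $w\in W$, this contradicts (∗), because $k>5$ forces a multiple edge.

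So $w\in U$, and $k\ge16$ by Section 5. Both halves of $Y$ have minimum degree at least 3, so they are Hamilton-connected by (H4). Since $k-k/\sqrt3>4$, the first half has a multiple edge. Take a Hamilton path of that half through this edge.

The multiplicities between the halves have constant positive row and column sums, so the halves are joined by a perfect matching. It carries the ends of our path to two distinct vertices of the second half. Join these by a Hamilton path of that half. Lemma 3(b) gives a contradiction.

### Type (b)

Here $N_G(P)$ is transitive, contrary to Lemma 7.

### Type (c)

*Equivalent actions.* Let $u\mapsto u'$ be a $T$-equivariant bijection from $U$ to $W$. The subdegrees are distinct, so each nontrivial orbital graph on $U$ is undirected and is determined by its valency. It is connected by primitivity, so it is Hamiltonian by (H1).

Suppose $X$ has an edge $uv'$ with $u\ne v$. Go twice around a Hamilton cycle of the orbital graph containing $uv$, alternating between $U$ and $W$. As $5p$ is odd, this is a Hamilton cycle of $X$.

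Otherwise the edges between $U$ and $W$ are exactly the edges $uu'$. By connectivity, $X$ contains an orbital graph on $U$. Its image under $\sigma$ has the same valency, so it is the corresponding graph on $W$. Thus $X$ contains the Hamiltonian prism $C_{5p}\,\square\,K_2$.

*Inequivalent actions of $\mathrm{Sp}_4(4)$.* Here $U$ and $W$ are the points and lines of the symplectic generalized quadrangle. The orbitals between them are incidence and non-incidence. The latter has valency 80 and is excluded by (H5). So $X$ contains the incidence graph, which has valency 5 and girth 8.

Three distinct voltages $a,b,c$ between two $P$-orbits would give a hexagon, with steps $a,-b,c,-a,b,-c$. So the five lines through each point lie in at least three orbits.

For $1\ne\rho\in P$, the quadratic form $x\mapsto(x,x\rho)$ on $\mathbb F_4^4$ has a nontrivial zero, as does every quadratic form in at least three variables over a finite field. So two points of one $P$-orbit are collinear, which gives a multiple edge. This contradicts (∗).

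*Inequivalent actions of $\mathrm{PSL}_2(25)$.* Represent $U$ and $W$ by vectors with $(u,u)=1$ and $(w,w)=2$. The plane $\langle u,w\rangle^\perp$ is nondegenerate, so reflections of both spinor norms fix $u$ and $w$. By Witt's theorem, the $T$-orbitals between $U$ and $W$ are therefore the relations $(u,w)=\pm c$, for $c=0,1,2$.

These correspond to $E_2$, $E_1$ and $E_{-2}$. Allowing for signs, Lemma 10 applies with
$$(k,\mu)=(15,5),\quad(20,12),\quad(30,20),$$
respectively. In each case $k>5$ and $k+12\mu<k^2/2$, contradicting (∗).

## 7. Case (II)

Consider the action of $T$ on the $5p$ pairs $\{v,vz\}$. The stabilizer of a pair has the subgroup $T_v$ of index 2. This excludes the imprimitive action of $\mathrm{SL}_2(q)$ and the group $\mathrm{Sp}_4(4)$, whose stabilizers have abelianizations of odd orders $(q-1)/5$ and 3.

In the other actions of type (a), any two pairs in different cells are adjacent. So $X$ has valency at least $5p-5\ge10p/3$, and (H5) applies.

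In type (b), let $P$ be a Sylow $p$-subgroup of $T$. Then $N_T(P)\times\langle z\rangle$ is transitive, contrary to Lemma 7.

If $T=A_8$, its subgroup $A_7$ is transitive on the 35 pairs. So $A_7\times\langle z\rangle$ is transitive on $X$. Since Case (I) is impossible, $A_7$ is itself transitive, and we may replace $T$ by it.

This leaves $A_7$ and $\mathrm{PSL}_2(25)$. In each, the stabilizer of a pair has a unique subgroup of index 2, which determines the action on $X$.

Let $\Gamma$ be the spanning subgraph formed by one $(T\times\langle z\rangle)$-orbit of edges between different pairs. By primitivity and (H1), $\Gamma/\langle z\rangle$ is Hamiltonian. Its edges all have the same multiplicity, so by Lemma 3(b) none is multiple.

### The group $A_7$

The vertices are the seventy 3-cycles on $\mathbb Z_7$, and $z$ is inversion. Every unordered pair of 3-cycles is fixed by some odd permutation, so $\Gamma$ is $S_7$-invariant. If adjacent 3-cycles shared at most one letter, a transposition would fix one and invert the other, giving a multiple edge.

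So adjacent 3-cycles share two letters. Either $\Gamma$ joins all pairs with a common step $x\mapsto y$, or it joins all pairs with different supports and opposite steps $x\mapsto y$, $y\mapsto x$. Accordingly, it contains one of the paths
$$(012),\ (014),\ (015),\ (013),\ (135),\ (354),$$
$$(012),\ (041),\ (013),\ (051),\ (153),\ (354).$$
Let $\rho$ be $x\mapsto x+1$. In each path, the first five vertices represent the five orbits of the semiregular group $\langle\rho^3z\rangle$ of order 14. The last vertex is the image of the first under $\rho^3z$. So the fourteen translates of the path form a Hamilton cycle, a contradiction.

### The group $\mathrm{PSL}_2(25)$

The vertices are the 130 vectors with $(v,v)=1$, and $z=-1$. Any two vectors are fixed by a common reflection. So, by Witt's theorem, $\Gamma$ is given by $(u,w)=c$ and $w\ne\pm u$, for some constant $c$. The value $c=0$ would give multiple edges.

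Apply Lemma 10 to $\Gamma$ and a subgroup $P$ of order 13. No $P$-orbit contains both $u$ and $-u$.

* If $c=\pm2$, the neighbours of $u$ are $cu+E_2$. We may take $(k,\mu)=(30,10)$.
* If $c=\pm1$, the neighbours of $u$ are $cu+E_0$. Those shared with $u'$ lie on the plane $(u',x)=c(1-(u,u'))$. If this plane misses the origin, it meets each of the six lines at most once. Otherwise $u'-u\in E_0$, and the plane contains only the one of these lines spanned by $u'-u$. We may take $(k,\mu)=(24,6)$.

In both cases $k+12\mu=k^2/6$. So the neighbours of each vertex meet at least six $P$-orbits, and $\Gamma/P$ has minimum degree at least 5.

Suppose the neighbours of some vertex meet exactly six orbits. Equality in Cauchy–Schwarz puts $k/6>1$ of them in each. Then every edge of $\Gamma/P$ at that vertex's orbit is multiple, and (H4) gives a Hamilton cycle through a multiple edge.

Otherwise $\Gamma/P$ has minimum degree at least 6, so every edge lies on a Hamilton cycle by (H4). Some edge is multiple, because each vertex has at least $k-12>9$ neighbours in the other nine orbits.

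In both situations Lemma 3(b) shows that $X$ is Hamiltonian. This last contradiction proves Theorem 2. Together with (K1) and (K2), it proves Theorem 1. ∎
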